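\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coind}{\operatorname{Coind}}
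\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\oo}{{\circ}}
\newcommand{\bb}{{\bullet}}

\begin{document}

\title{Cutting caps: a short computation of the Duflo--Serganova functor for the periplectic Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entova-Aizenbud and Serganova found the composition factors of $DS_x(L)$, where $L$ is a simple finite-dimensional integrable $\p(n)$-module and $x$ is a root vector of weight $2\eps_n$. From this they derived a formula for the superdimension of $L$. We give short proofs of both theorems.

Our tool is an exact functor from $\p(n)$-modules to $\p(n-1)$-modules which commutes with $DS_x$ and cuts a minimal cap out of the diagram of a simple module. Studying it requires only Kac modules and the Pieri rule for $\gl(n)$. The superdimension is then a $q$-hook length formula evaluated at $q=-1$.
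\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\p(n)$ be the periplectic Lie superalgebra, which consists of the endomorphisms of $\C^{n|n}$ preserving an odd non-degenerate symmetric form. Let $\F_n$ be the category of its finite-dimensional modules that are integrable over $GL(n)$.

A root vector $x$ of weight $2\eps_n$ is odd and acts with square zero on every module. Taking its homology gives the Duflo--Serganova functor
$$DS:\F_n\to\F_{n-1},\qquad DS(M)=\Ker(x|_M)/xM.$$
Functors of this kind go back to \cite{DS} and are surveyed in \cite{GHSS}. Their values on simple modules were computed in \cite{HW} for $\gl(m|n)$, in \cite{ES} for $\p(n)$, and in \cite{GH} for $\mathfrak{osp}(m|2n)$; the queer case is studied in \cite{GS}. The purpose of this paper is to give simpler proofs of the two main theorems of \cite{ES}.

\subsection{}
Up to the parity shift $\Pi$, the simple objects of $\F_n$ are the modules $L_n(\lam)$ with an even highest weight vector of weight $\lam=(\lam_1\le\dots\le\lam_n)\in\Z^n$. Put a ball $\bb$ at each of the positions $\lam_j+j-1$ of the integer line and an empty symbol $\oo$ everywhere else. Reading $\oo$ as an opening bracket and $\bb$ as a closing one, join each matching pair by a \emph{cap}.

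If a cap $c$ is \emph{maximal}, that is, lies under no other cap, let $\lam\setminus c$ be the weight obtained by erasing $c$ together with its ball. Let $z(c)$ be the number of balls to the right of $c$.

\begin{introtheorem}[\cite{ES}; see Theorem \ref{thm:DS}]\label{intro:DS}
The composition factors of $DS(L_n(\lam))$ are the modules $\Pi^{z(c)}L_{n-1}(\lam\setminus c)$, where $c$ runs over the maximal caps of $\lam$. Each of them occurs once.
\end{introtheorem}

\begin{example*}
The weight $\lam=(0,0,2)$ has the cap diagram

\medskip
$$\xymatrix@C=10pt{\underset{-2}{\circ}\ar@{-}@/^2pc/[rrr] & \underset{-1}{\circ}\ar@{-}@/^1pc/[r] & \underset{0}{\bullet} & \underset{1}{\bullet} & \underset{2}{\circ} & \underset{3}{\circ}\ar@{-}@/^1pc/[r] & \underset{4}{\bullet}}$$
Erasing the cap $(3,4)$ gives the factor $L_2(0,0)$ of $DS(L_3(\lam))$, and erasing the cap $(-2,1)$ gives the factor $\Pi L_2(0,3)$.
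\end{example*}

The second theorem involves the \emph{worthy} weights and the rooted forests $F_\lam$ attached to them in \cite{ES}. Their definitions are recalled in Section \ref{ssec:forests}.

\begin{introtheorem}[\cite{ES}; see Theorem \ref{thm:sdim}]\label{intro:sdim}
The superdimension of $L_n(\lam)$ equals $|F_\lam|!/F_\lam!$ if $\lam$ is worthy, and is zero otherwise.
\end{introtheorem}

\subsection{}
The proof of Theorem \ref{intro:DS} in \cite{ES} has three stages. It shows that a composition factor arises by deleting one ball, then that this ball ends a maximal cap, and finally that every such ball gives a factor. These stages use several structural results of \cite{BDE}: the disjointness of the composition factors of translated simple modules, the translation of indecomposable projectives, the highest weight of the dual of a simple module, and the rule for changing the Borel subalgebra.

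We use none of these results, and replace the three stages by one induction. For an integer $a$ we consider an exact functor $\Phi_a:\F_n\to\F_{n-1}$. It is a string of translation functors followed by passage to a weight space, so it commutes with $DS$. If $(a-1,a)$ is a cap of $\lam$, then $\Phi_a$ sends $L_n(\lam)$ to the simple module whose diagram has these two positions cut out, up to an explicit parity shift. Otherwise it sends $L_n(\lam)$ to zero.

The reason is that $L_n(\lam)$ is the image of a map from a thick Kac module to a thin one, and $\Phi_a$ is easy to compute on both. Cutting one cap at a time then reduces each multiplicity, together with its parity, to the case of $\p(1)$, whose simple modules are one-dimensional.

\subsection{}
The strategy of shrinking a minimal cap is borrowed from Gorelik and Heidersdorf \cite{GH}, who used it for $\mathfrak{osp}(m|2n)$. Gorelik and Sherman \cite{GS} applied the same method to $\mathfrak q(n)$. In those cases translation functors are defined through central characters, and the argument in \cite{GH} uses ones that take simple modules to simple modules or zero. The periplectic translation functors do not have this property. The new point here is that the composite $\Phi_a$ does, and that Kac modules suffice to see it.

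The weight space functor at the end of the string appears in \cite[Section 3.3]{ES}, where it deletes a leftmost ball common to two diagrams. The two lemmas on translation functors that we need come from \cite{BDE} and \cite{ESKW}, and we include their proofs.

For Theorem \ref{intro:sdim} we replace the case analysis of \cite{ES} by the $q$-hook length formula for forests of Bj\"orner and Wachs \cite{BW}, whose proof here is a telescoping sum. Evaluating such formulas at $q=-1$ is a known device; see \cite[Section 6]{St}.

\section{Preliminaries}

\subsection{General}
The ground field is $\C$. Morphisms are even, and a Jordan--H\"older multiplicity $[M:L]$ distinguishes $L$ from $\Pi L$.

\subsection{The periplectic Lie superalgebra}

\subsubsection{Roots and weights}
Let $V_n=\C^{n|n}$. We realize $\g=\p(n)\subset\gl(V_n)$ as the set of matrices $\left(\begin{smallmatrix}A&B\\C&-A^t\end{smallmatrix}\right)$ with $B$ symmetric and $C$ skew-symmetric. Placing the blocks $C,A,B$ in degrees $-1,0,1$ gives a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_0=\gl(n)$. We grade $\gl(V_n)$ in the same way.

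Let $h_1,\dots,h_n$ be the standard basis of the diagonal subalgebra of $\g_0$, and let $\eps_1,\dots,\eps_n$ be the dual basis. The roots of $\g_1$ are $\eps_i+\eps_j$ for $i\le j$, and those of $\g_{-1}$ are $-\eps_i-\eps_j$ for $i<j$. Highest weights are taken with respect to the simple roots $\eps_2-\eps_1,\dots,\eps_n-\eps_{n-1},-\eps_{n-1}-\eps_n$. The set of dominant weights is
$$\Lambda_n=\{\lam\in\Z^n:\lam_1\le\dots\le\lam_n\},$$
and we write $\bar\lam_j=\lam_j+j-1$.

\subsubsection{Kac modules}
Let $W(\lam)$ be the purely even simple $\g_0$-module of highest weight $\lam\in\Lambda_n$. The thick and the thin Kac modules are
$$\Delta_n(\lam)=\Ind_{\g_0\oplus\g_{-1}}^{\g}W(\lam),\qquad \nabla_n(\lam)=\Coind_{\g_0\oplus\g_1}^{\g}W(\lam).$$
We use the following standard facts \cite[Sections 3.1, 3.2]{BDE}. First,
\begin{equation}\label{eq:ind}
\nabla_n(\lam)\cong\Pi^{n(n-1)/2}\Ind_{\g_0\oplus\g_1}^{\g}W\bigl(\lam+(n-1,\dots,n-1)\bigr).
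\end{equation}
Second, $L_n(\lam)$ is both the unique simple quotient of $\Delta_n(\lam)$ and the socle of $\nabla_n(\lam)$. By Frobenius reciprocity $\Hom(\Delta_n(\lam),\nabla_n(\lam))$ is one-dimensional, so \emph{every non-zero morphism $\Delta_n(\lam)\to\nabla_n(\lam)$ has image $L_n(\lam)$.}

We allow $n=0$. Then $\F_0$ is the category of finite-dimensional superspaces, $\Lambda_0=\{\emptyset\}$, and $L_0(\emptyset)=\Delta_0(\emptyset)=\nabla_0(\emptyset)=\C$.

For $n\ge1$ and $t\in\Z$, let $R_tM$ be the $t$-eigenspace of $h_1$ in $M$. It is a module over the copy $\g'$ of $\p(n-1)$ supported on the indices $2,\dots,n$. This defines an exact functor $R_t:\F_n\to\F_{n-1}$.

\begin{lemma}\label{lem:R}
Let $K$ stand for $\Delta$ or $\nabla$. Every eigenvalue of $h_1$ on $K_n(\lam)$ is at least $\lam_1$, and $R_{\lam_1}K_n(\lam)\cong K_{n-1}(\lam_2,\dots,\lam_n)$.
\end{lemma}

\begin{proof}
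By the PBW theorem, $\Delta_n(\lam)=\bigwedge(\g_1)\otimes W(\lam)$ and $\nabla_n(\lam)=\bigwedge(\g_{-1}^*)\otimes W(\lam)$ as $\g_0$-modules. The eigenvalues of $h_1$ on $\g_1$ and $\g_{-1}^*$ are non-negative, and its kernels are $\g'_1$ and $(\g'_{-1})^*$. The least eigenvalue on $W(\lam)$ is $\lam_1$, with eigenspace $W(\lam_2,\dots,\lam_n)$. This gives the first claim. It also shows that the $\g'$-maps
$$\Delta_{n-1}(\lam_2,\dots,\lam_n)\to R_{\lam_1}\Delta_n(\lam),\qquad R_{\lam_1}\nabla_n(\lam)\to\nabla_{n-1}(\lam_2,\dots,\lam_n)$$
given by Frobenius reciprocity are bijective.
\end{proof}

\subsubsection{Cap diagrams}
The diagram of $\lam\in\Lambda_n$ has balls at $\bar\lam_1<\dots<\bar\lam_n$. Its caps are drawn by going through the balls from left to right and joining each to the nearest unused empty position on its left. This is the bracket matching of the introduction. Two caps are either nested or disjoint, and every position under a cap is an end of some cap.

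To \emph{cut} two adjacent positions, one empty and one occupied, we delete both and close the gap. The part to their left moves one step right, and the part to their right moves one step left. The result is the diagram of a weight in $\Lambda_{n-1}$.

The pair $(a-1,a)$ is a cap of $\lam$ exactly when these positions read $\oo\bb$. In that case we write $\lam^a$ for the result of cutting them. Two facts are immediate from the matching rule.
\begin{itemize}
\item[(C1)] If $c$ is a maximal cap of $\lam$, then deleting its ball leaves all other caps unchanged, since balls to the right of $c$ are matched to the right of $c$. The resulting weight is $\lam\setminus c$.
\item[(C2)] The caps of $\lam^a$ are the images $c^a$ of the caps $c\ne(a-1,a)$ of $\lam$, nested in the same way. The weight $\lam$ is determined by $\lam^a$ and $a$.
\end{itemize}

\subsubsection{Translation functors}
The matrices $\left(\begin{smallmatrix}A&B\\C&A^t\end{smallmatrix}\right)$ with $B$ skew-symmetric and $C$ symmetric form a $\g$-stable complement to $\g$ in $\gl(V_n)$. The supertrace form pairs this complement perfectly with $\g$. Let $\{X_s\}$ be a basis of $\g$ consisting of $h_1,\dots,h_n$ and root vectors. Define a basis $\{X^s\}$ of the complement by $\str(X^sX_r)=2\delta_{rs}$.

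The tensor $\Omega=\Omega^{(n)}=\sum_sX_s\otimes X^s$ is $\g$-invariant, so it acts on $M\otimes V_n$ by a $\g$-endomorphism which is natural in $M$. For $i\in\Z$ we define an exact functor $\Theta_i:\F_n\to\F_n$ by
$$\Theta_iM=\Pi\bigl(\text{the generalized $i$-eigenspace of $\Omega$ in $M\otimes V_n$}\bigr).$$
Up to a parity shift, these are the translation functors of \cite{BDE}.

\begin{lemma}[See {\cite[Sections 4, 5]{BDE}}]\label{lem:moves}
Let $K$ stand for $\Delta$ or $\nabla$. The module $\Theta_iK_n(\lam)$ has a filtration with one subquotient for each of the following moves that is possible in the diagram of $\lam$:
\begin{itemize}
\item for $K=\Delta$, a ball moves from $i$ or from $i-2$ to the empty position $i-1$;
\item for $K=\nabla$, the ball at $i$ moves to an empty position $i-1$ or $i+1$.
\end{itemize}
If the move produces the weight $\lam'$, the subquotient is $K_n(\lam')$ for a move to the left and $\Pi K_n(\lam')$ for a move to the right.
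\end{lemma}

\begin{proof}
By \eqref{eq:ind}, up to a parity shift depending only on $n$, the module $K_n(\lam)$ is induced from the $(\g_0\oplus\g_e)$-module $W=W(\nu)$. Here $e=-1$ and $\nu=\lam$ for $\Delta$, while $e=1$ and $\nu=\lam+(n-1,\dots,n-1)$ for $\nabla$. Let $V'$ be the component of $V_n$ killed by $\gl(V_n)_e$: the odd one for $\Delta$, the even one for $\nabla$. Put $V''=V_n/V'$. The tensor identity gives an exact sequence
$$0\to\Ind(W\otimes V')\to\Ind(W)\otimes V_n\to\Ind(W\otimes V'')\to0.$$

Let $\Omega_0$ be the part of $\Omega$ with $X_s\in\g_0$. If $X_s\in\g_e$, then $X_s$ kills $W$. If $X_s\in\g_{-e}$, then $X^s$ has degree $e$, so it kills $V'$ and maps $V_n$ into $V'$. Hence $\Omega=\Omega_0$ on $W\otimes V'$, and $\Omega$ preserves the submodule.

For $X_s\in\g_{-e}$, $w\in W$ and $v\in V_n$ we have
$$X_sw\otimes X^sv=X_s(w\otimes X^sv)-w\otimes X_sX^sv,$$
and the first term on the right lies in the submodule. Thus $\Omega$ acts on $W\otimes V''$ as $\Omega_0-1\otimes T$, where $T=\sum_{X_s\in\g_{-e}}X_sX^s$. The operator $T$ commutes with $\g_0$, kills $V'$, and has supertrace $-2\dim\g_{-e}$. It therefore acts on $V''$ by $-(n+1)$ for $\Delta$ and by $n-1$ for $\nabla$.

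By the Pieri rule,
$$W\otimes(V_n)_{\bar0}=\bigoplus_jW(\nu+\eps_j),\qquad W\otimes(V_n)_{\bar1}=\bigoplus_j\Pi W(\nu-\eps_j),$$
where non-dominant weights are omitted. In terms of the matrix units of $\gl(n)$, the operator $\Omega_0$ is $\sum_{k,l} e_{kl}\otimes e_{lk}$ on the first space and its negative on the second. The usual formula for the Casimir eigenvalue of $\gl(n)$ shows that it acts by $\bar\nu_j-n+1$ on $W(\nu+\eps_j)$ and by $\bar\nu_j$ on $\Pi W(\nu-\eps_j)$.

Altogether, $\Omega$ acts by $\bar\lam_j+2$ on the subquotient $\Delta_n(\lam+\eps_j)$. It acts by $\bar\lam_j$ on $\Pi\Delta_n(\lam-\eps_j)$, $\nabla_n(\lam+\eps_j)$ and $\Pi\nabla_n(\lam-\eps_j)$. Selecting the eigenvalue $i$ and applying $\Pi$ gives the lemma.
\end{proof}

\subsection{The Duflo--Serganova functor}
Let $x\in\g_1$ be a root vector of weight $2\eps_n$. It commutes with the copy of $\p(n-1)$ supported on the indices $1,\dots,n-1$, and this subalgebra acts on $DS(M)=\Ker(x|_M)/xM$. Since $M/\Ker(x|_M)\cong\Pi(xM)$, the functor $DS$ preserves superdimension.

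\begin{lemma}[See \cite{ESKW} for $\Theta_i$]\label{lem:commute}
For $n\ge2$ there are isomorphisms of functors on $\F_n$
$$DS\circ\Theta_i\cong\Theta_i\circ DS,\qquad DS\circ R_t\cong R_t\circ DS.$$
\end{lemma}

\begin{proof}
The second holds because $h_1$ commutes with $x$.

For the first, write $V_n=V_{n-1}\oplus U$, where $U$ is the sum of the weight spaces of weights $\pm\eps_n$. The element $x$ kills $V_{n-1}$, and $U$ is free over $\C[x]/(x^2)$, so $M\otimes U$ has no homology. Hence the inclusion $\iota:M\otimes V_{n-1}\to M\otimes V_n$ and the projection $\pi$ in the other direction induce mutually inverse isomorphisms between $DS(M)\otimes V_{n-1}$ and $DS(M\otimes V_n)$.

If $X_s\notin\p(n-1)$, then either $X_s=h_n$ or $X^s$ has non-zero weight under $h_n$. In both cases $X^s$ maps $V_{n-1}$ into $U$. Therefore $\pi\,\Omega^{(n)}\iota=\Omega^{(n-1)}$, and our isomorphisms identify the generalized eigenspaces.
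\end{proof}

\section{The Duflo--Serganova functor: main theorem}

\subsection{Statement of the theorem}

\begin{theorem}\label{thm:DS}
Let $n\ge1$, $\lam\in\Lambda_n$, $\mu\in\Lambda_{n-1}$ and $z\in\Z/2\Z$. The multiplicity
$$[DS(L_n(\lam)):\Pi^zL_{n-1}(\mu)]$$
equals $1$ if $\lam$ has a maximal cap $c$ with $\mu=\lam\setminus c$ and $z\equiv z(c)$. Otherwise it equals $0$.
\end{theorem}

\begin{remark}
The right end of $c$ is $\bar\lam_{n-z(c)}$. A ball at position $i$ ends a maximal cap exactly when no segment $[i+1,j]$ contains more balls than empty positions. This translates the theorem into the language of initial segments used in \cite{ES}.
\end{remark}

\subsection{Auxiliary results: the cutting functors}
Fix an integer $t$. For $a\ge t$ define
$$\Phi_a=R_t\,\Theta_{t+1}\Theta_{t+2}\cdots\Theta_a:\ \F_n\to\F_{n-1}.$$
Thus $\Phi_t=R_t$, and $\Phi_a=\Phi_{a-1}\Theta_a$ for $a>t$. These functors are exact. For $n\ge2$ they commute with $DS$, by Lemma \ref{lem:commute}.

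Throughout this subsection $\lam\in\Lambda_n$ satisfies $\lam_1\ge t$, and $\ell$ is the number of balls of $\lam$ strictly to the left of $a$.

\begin{lemma}\label{lem:Kac}
\mbox{}
\begin{enumerate}
\item If position $a-1$ is occupied, then $\Phi_a\Delta_n(\lam)=0$. If position $a$ is empty, then $\Phi_a\nabla_n(\lam)=0$.
\item If $(a-1,a)$ reads $\oo\bb$, then $\Phi_a\Delta_n(\lam)\cong\Pi^\ell\Delta_{n-1}(\lam^a)$.
\item If $(a-1,a)$ reads $\oo\bb$, or $(a,a+1)$ reads $\bb\oo$, then $\Phi_a\nabla_n(\lam)\cong\Pi^\ell\nabla_{n-1}(\kappa)$, where $\kappa$ is obtained by cutting that pair.
\end{enumerate}
\end{lemma}

When both alternatives in (3) hold, the two cuts give the same weight.

\begin{proof}
We use induction on $a$. If $a=t$, then position $a-1$ is empty and $\ell=0$. Cutting the leftmost ball together with its left neighbour turns $\lam$ into $(\lam_2,\dots,\lam_n)$, so the claims follow from Lemma \ref{lem:R}.

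Let $a>t$, and apply Lemma \ref{lem:moves} to $\Theta_a$. In case (1) no move is possible. In cases (2) and (3), no move puts a ball to the left of $a-1\ge t$, so the induction hypothesis applies to every subquotient. By (1), the functor $\Phi_{a-1}$ kills the thick Kac modules with a ball at $a-2$ and the thin ones with no ball at $a-1$. Exactly one move is left in each case. It is shown in the table, where $*$ is an arbitrary symbol.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
&\text{positions}&\text{before}&\text{after}&\text{direction}\\ \hline
\Delta&a-2,\ a-1,\ a&\oo\,\boxed{\oo\,\bb}&\boxed{\oo\,\bb}\,\oo&\text{left}\\
\Delta&a-2,\ a-1,\ a&\bb\,\boxed{\oo\,\bb}&\boxed{\oo\,\bb}\,\bb&\text{right}\\
\nabla&a-1,\ a,\ a+1&\boxed{\oo\,\bb}\,{*}&\boxed{\bb\,\oo}\,{*}&\text{left}\\
\nabla&a-1,\ a,\ a+1&\bb\,\boxed{\bb\,\oo}&\boxed{\bb\,\oo}\,\bb&\text{right}
\end{array}$$
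After the move, the boxed pair satisfies the hypothesis of (2) or (3) for $a-1$. Cutting the boxed pair gives the same diagram before and after the move. Finally, the number of balls to the left of the box is unchanged by a left move and drops by one under a right move. By Lemma \ref{lem:moves}, the right moves are exactly those which contribute a factor $\Pi$. This completes the induction.
\end{proof}

\begin{proposition}\label{prop:simple}
We have
$$\Phi_aL_n(\lam)\cong\begin{cases}\Pi^\ell L_{n-1}(\lam^a)&\text{if $(a-1,a)$ is a cap of $\lam$,}\\0&\text{otherwise.}\end{cases}$$
\end{proposition}

\begin{proof}
Apply the exact functor $\Phi_a$ to $\Delta_n(\lam)\twoheadrightarrow L_n(\lam)\hookrightarrow\nabla_n(\lam)$. If $(a-1,a)$ is not a cap, one of the outer terms is killed by Lemma \ref{lem:Kac}(1), and so is the middle one. If it is a cap, then $\Phi_aL_n(\lam)$ is the image of a morphism
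$$\Pi^\ell\Delta_{n-1}(\lam^a)\to\Pi^\ell\nabla_{n-1}(\lam^a).$$
It is therefore either $\Pi^\ell L_{n-1}(\lam^a)$ or zero.

It remains to rule out zero, and for this we may ignore parity. The module $L_{n-1}(\lam^a)$ occurs in $\Phi_a\nabla_n(\lam)$. Hence it occurs in $\Phi_aL_n(\nu)$ for some composition factor $L_n(\nu)$ of $\nabla_n(\lam)$. By Lemma \ref{lem:R} we have $\nu_1\ge\lam_1\ge t$, so the previous paragraph applies to $\nu$. It shows that $(a-1,a)$ is a cap of $\nu$ and that $\nu^a=\lam^a$. By (C2), $\nu=\lam$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:DS}}

\begin{proof}
We use induction on $n$. For $n=1$ the module $L_1(\lam)$ is even and one-dimensional, so $DS(L_1(\lam))=\C$. There is a single cap $c$, and $z(c)=0$, as required.

Let $n\ge2$. Let $a=\mu_1$ be the position of the leftmost ball of $\mu$, so that $(a-1,a)$ is a cap of $\mu$. Take $t=\min(\lam_1,a)$.

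By Lemma \ref{lem:R}, the highest weight $\nu$ of any composition factor of $DS(L_n(\lam))$ satisfies $\nu_1\ge t$. So Proposition \ref{prop:simple} applies to all these factors. Together with (C2), it shows that $\Phi_a$ sends $L_{n-1}(\mu)$ to $L_{n-2}(\mu^a)$, and sends a factor with $\nu\ne\mu$ to zero or to a simple module of highest weight different from $\mu^a$. Since $\Phi_a$ is exact and commutes with $DS$, we obtain
\begin{equation}\label{eq:step}
[DS(L_n(\lam)):\Pi^zL_{n-1}(\mu)]=[DS(\Phi_aL_n(\lam)):\Pi^zL_{n-2}(\mu^a)].
\end{equation}

Suppose $(a-1,a)$ is not a cap of $\lam$. Then the right side of \eqref{eq:step} vanishes by Proposition \ref{prop:simple}. By (C1), $\mu$ is not of the form $\lam\setminus c$, so the theorem holds in this case.

Suppose $(a-1,a)$ is a cap of $\lam$, and let $\ell$ be the number of balls of $\lam$ to the left of $a$. By Proposition \ref{prop:simple}, the right side of \eqref{eq:step} equals
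$$[DS(L_{n-1}(\lam^a)):\Pi^{z+\ell}L_{n-2}(\mu^a)].$$
By (C2), the maximal caps of $\lam^a$ are the caps $c^a$, where $c\neq(a-1,a)$ is a maximal cap of $\lam$. By induction, the multiplicity is therefore $1$ if $\mu^a=\lam^a\setminus c^a$ and $z+\ell\equiv z(c^a)$ for such a cap $c$, and is $0$ otherwise.

Now $\lam^a\setminus c^a=(\lam\setminus c)^a$, so the first condition says that $\mu=\lam\setminus c$. Excluding $c=(a-1,a)$ loses nothing, since $\mu$ has a ball at $a$. When $\mu=\lam\setminus c$, the only ball of $\lam$ that can lie to the left of $a$ is the ball of $c$. Thus $\ell=1$ if $c$ lies to the left of $a$, and $\ell=0$ if not. In both cases $z(c)=z(c^a)+\ell$, so the second condition says that $z\equiv z(c)$.
\end{proof}

\begin{example}
Take $\lam=(0,0,2)$ and $\mu=(0,3)$, as in the introduction. Cutting first at $a=0$ and then at $a=3$ gives
$$[DS(L_3(0,0,2)):\Pi^zL_2(0,3)]=[DS(L_2(0,2)):\Pi^zL_1(3)]=[DS(L_1(1)):\Pi^{z+1}\C].$$
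This is $1$ for odd $z$ and $0$ for even $z$.
\end{example}

\section{Computation of superdimensions}

\subsection{Forests}\label{ssec:forests}
Let $C(\lam)$ be the set of caps of $\lam\in\Lambda_n$. Form $\widehat C(\lam)$ by adding a virtual cap $c_*$ that covers all the others. For $c\in\widehat C(\lam)$, let $\intt(c)$ count the caps under $c$, including $c$ itself; thus $\intt(c_*)=n+1$. We call $c$ \emph{even} or \emph{odd} according to the parity of $\intt(c)$. The \emph{successors} of $c$ are the caps lying directly under it.

Since $\intt(c)-1$ is the sum of $\intt(c')$ over the successors $c'$ of $c$, the number of odd successors of $c$ is odd if $c$ is even, and even if $c$ is odd.

\begin{definition}[\cite{ES}]
A weight $\lam$ is \emph{worthy} if no element of $\widehat C(\lam)$ has two or more odd successors. Equivalently, every even element has exactly one odd successor, and odd elements have none.

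For a worthy $\lam$, the forest $F_\lam$ has a node $(c_0,c_1)$ for each even $c_0\in\widehat C(\lam)$, where $c_1$ is the odd successor of $c_0$. The children of this node are the nodes $(c_0',c_1')$ such that $c_0'$ is a successor of $c_0$ or of $c_1$. We write $|F_\lam|$ for the number of nodes, and $F_\lam!$ for the product over all nodes $v$ of the size of the subtree rooted at $v$.
\end{definition}

\begin{lemma}\label{lem:worthy}
Let $E$ be the set of even caps in $C(\lam)$. Then $|E|\le\lfloor n/2\rfloor$, with equality if and only if $\lam$ is worthy. In that case
$$\frac{|F_\lam|!}{F_\lam!}=\frac{\lfloor n/2\rfloor!}{\prod_{c\in E}\intt(c)/2}.$$
\end{lemma}

\begin{proof}
Let $\delta\in\{0,1\}$ be the residue of $n$ modulo $2$. The set $\widehat C(\lam)$ has $|E|+\delta$ even elements, each with at least one odd successor. Each of the $n-|E|$ odd caps in $C(\lam)$ is a successor of exactly one element. Hence $n-|E|\ge|E|+\delta$, with equality exactly when $\lam$ is worthy.

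For a worthy $\lam$, the nodes of the subtree rooted at $(c_0,c_1)$ split the caps counted by $\intt(c_0)$ into pairs. So this subtree has $\intt(c_0)/2$ nodes. For even $n$ this gives the formula directly. For odd $n$ the cap $c_*$ contributes an extra factor $(n+1)/2=|F_\lam|$ to $F_\lam!$, which cancels the last factor of $|F_\lam|!$.
\end{proof}

\subsection{The superdimension formula}
Put $[k]=1+q+\dots+q^{k-1}$ and
$$H_\lam(q)=\frac{[1][2]\cdots[n]}{\prod_{c\in C(\lam)}[\intt(c)]}.$$

\begin{theorem}\label{thm:sdim}
For every $\lam\in\Lambda_n$ the function $H_\lam$ is a polynomial, and
$$\sdim L_n(\lam)=H_\lam(-1)=\begin{cases}|F_\lam|!/F_\lam!&\text{if $\lam$ is worthy,}\\0&\text{otherwise.}\end{cases}$$
\end{theorem}

\begin{proof}
Let $n\geq 1$, and list the maximal caps $c_1,\dots,c_m$ of $\lam$ from right to left. Then $z(c_r)=\intt(c_1)+\dots+\intt(c_{r-1})$, so
$$\sum_rq^{z(c_r)}[\intt(c_r)]=[n].$$
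By (C1) we have $H_{\lam\setminus c_r}=H_\lam\cdot[\intt(c_r)]/[n]$. Therefore
$$H_\lam(q)=\sum_rq^{z(c_r)}H_{\lam\setminus c_r}(q).$$
On the other hand, $DS$ preserves superdimension, so Theorem \ref{thm:DS} gives
$$\sdim L_n(\lam)=\sum_r(-1)^{z(c_r)}\sdim L_{n-1}(\lam\setminus c_r).$$
Since $H_\emptyset=1=\sdim L_0(\emptyset)$, induction shows that $H_\lam$ is a polynomial and that $\sdim L_n(\lam)=H_\lam(-1)$.

For odd $k$ the value of $[k]$ at $q=-1$ is $1$. For even $k$ the value of $[k]/(1+q)$ there is $k/2$. So $H_\lam$ vanishes at $-1$ to order $\lfloor n/2\rfloor-|E|$. When this order is zero, its value is $\lfloor n/2\rfloor!\big/\prod_{c\in E}(\intt(c)/2)$. Lemma \ref{lem:worthy} finishes the proof.
\end{proof}

The sum $\sum_j(-1)^{\bar\lam_j}$ is constant on each block of $\F_n$ \cite{BDE}. Thus, as in \cite{ES}, the formula implies the Kac--Wakimoto conjecture for $\p(n)$, first proved in \cite{ESKW}.

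\begin{corollary}
If $\sdim L_n(\lam)\ne0$, then $\sum_j(-1)^{\bar\lam_j}\in\{0,1,-1\}$.
\end{corollary}

\begin{proof}
The weight $\lam$ is worthy, so all its caps but at most one are grouped into pairs consisting of a cap and one of its successors. The positions between the two balls of such a pair are filled by whole caps. Hence these two balls occupy positions of opposite parity, and their contributions cancel.
\end{proof}

\begin{thebibliography}{GHSS}

\bibitem[BDE+]{BDE} M. Balagovic, Z. Daugherty, I. Entova-Aizenbud, I. Halacheva, J. Hennig, M. S. Im, G. Letzter, E. Norton, V. Serganova, C. Stroppel, \emph{Translation functors and decomposition numbers for the periplectic Lie superalgebra $\p(n)$}, Math. Res. Lett. 26 (2019), 643--710; arXiv:1610.08470.

\bibitem[BW]{BW} A. Bj\"orner, M. L. Wachs, \emph{$q$-Hook length formulas for forests}, J. Combin. Theory Ser. A 52 (1989), 165--187.

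\bibitem[DS]{DS} M. Duflo, V. Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem[ES1]{ESKW} I. Entova-Aizenbud, V. Serganova, \emph{Kac--Wakimoto conjecture for the periplectic Lie superalgebra}, arXiv:1905.04712.

\bibitem[ES2]{ES} I. Entova-Aizenbud, V. Serganova, \emph{Duflo--Serganova functor and superdimension formula for the periplectic Lie superalgebra}, arXiv:1910.02294.

\bibitem[GH]{GH} M. Gorelik, T. Heidersdorf, \emph{Semisimplicity of the $DS$ functor for the orthosymplectic Lie superalgebra}, arXiv:2010.14975.

\bibitem[GHSS]{GHSS} M. Gorelik, C. Hoyt, V. Serganova, A. Sherman, \emph{The Duflo--Serganova functor, vingt ans apr\`es}, arXiv:2203.00529.

\bibitem[GS]{GS} M. Gorelik, A. Sherman, \emph{On the Duflo--Serganova functor for the queer Lie superalgebra}, arXiv:2204.05048.

\bibitem[HW]{HW} T. Heidersdorf, R. Weissauer, \emph{Cohomological tensor functors on representations of the general linear supergroup}, arXiv:1406.0321.

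\bibitem[St]{St} R. P. Stanley, \emph{Some remarks on sign-balanced and maj-balanced posets}, arXiv:math/0211113.

\end{thebibliography}

\end{document}
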